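\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4,amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{cornn}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}[rem]{Example}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Supp}{{\rm Supp}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\ch}{{\rm ch}\,}

\begin{document}

\title{Cap-curl diagrams for the symplectic group via the sum formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Tange described the tilting characters and the decomposition numbers of the symplectic group in odd characteristic $p$ by cap-curl diagrams, for highest weights all of whose hook lengths are less than $p$. We give a short proof of both results in the same generality. Tensoring with the natural module shows that the multiplicities are at most one, and a single identity for the operator defined by the Jantzen Sum Formula shows which of them are nonzero. As a by-product we locate the composition factors in the Jantzen filtration.
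\end{abstract}

\maketitle

\section{Introduction}
This paper is about two families of multiplicities for the group $\Sp_{2m}$ in characteristic $p>2$: the Weyl filtration multiplicities $(T(\lambda):\Delta(\mu))$ of the indecomposable tilting modules, and the decomposition numbers $[\Delta(\lambda):L(\mu)]$. Li and Tange \cite[Thms~6.1 and 7.1]{LT} determined both when all hook lengths of $\lambda$ are less than $p$. Their answer is in terms of cap-curl diagrams, which had been used for the Brauer algebra by Cox and De Visscher \cite{CdV} in characteristic $0$ and by Shalile \cite{Sh} in large characteristic. Tange \cite{T} went on to construct resolutions and a Kazhdan-Lusztig theory from the same combinatorics.

The proof in \cite{LT} truncates the category of modules with respect to a new partial order, constructs refined translation functors between the truncations, and shows that these are equivalences or projections. The caps and curls are then shrunk and removed one at a time, with several kinds of moves to be examined.

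Our proof uses none of this machinery. It has two parts.
\begin{enumerate}[(1)]
\item All the multiplicities are at most $1$. This is an induction which adds or removes one box, and caps and curls play no role in it.
\item Regard the Jantzen Sum Formula as a linear operator $J$ on characters. Applied to the sum of all orientations of a cap-curl diagram, $J$ multiplies each orientation by a weighted count of its reversed caps and curls. This is a short direct calculation.
\end{enumerate}
The operator $J$ detects whether a multiplicity is nonzero, so (1) and (2) give the tilting characters. The transpose of the identity in (2) gives the decomposition numbers.

Several ingredients come from earlier work. The theorems and the diagrams are those of \cite{LT}. So is the reduction of the sum formula, which builds on \cite{DT}; we derive it afresh, with the signs that we need. For symmetric groups it is well known that the sum formula determines decomposition numbers that are known to be at most $1$, see \cite{JM} and \cite{F}, and Hemmer and Turek \cite{HT} have recently obtained explicit columns of decomposition matrices in this way. The sum formula for tilting modules is due to Andersen \cite{A2} and, for all $p$, to Andersen and Kulkarni \cite{AK}; its duality with Jantzen's formula is made explicit in \cite{G}. We include a proof of the consequence that we use. Finally, sums of orientations describe Kazhdan-Lusztig bases of type $(D_n,A_{n-1})$, see \cite{LS}, so (2) is analogous to Ryom-Hansen's comparison \cite{RH} of the sum formula with the canonical basis of Fock space.

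The contents of the sections are as follows. Section~\ref{s.prelim} collects the general facts we need, in particular the nonvanishing criteria of Proposition~\ref{prop.detect}. Section~\ref{s.arrow} sets up the diagrams. In Section~\ref{s.JSF} we compute $J$ and prove (2), see Proposition~\ref{prop.identity}. In Section~\ref{s.tensor} we prove (1), see Proposition~\ref{prop.one}. The two results of Li and Tange are Theorems~\ref{thm.tilt} and \ref{thm.dec}, in Sections~\ref{s.tilt} and \ref{s.dec}.

\section{Preliminaries}\label{s.prelim}
We work with $G=\Sp_{2m}$ over an algebraically closed field $k$ of characteristic $p>2$, and $V$ is its natural module. Our general reference is \cite[Part~II]{Jan}. The weight lattice is $\mb Z^m$, the positive roots are the $\ve_i\pm\ve_j$, $i<j$, and the $2\ve_i$, and $\rho=(m,\ldots,2,1)$. The set $X^+$ of dominant weights consists of the partitions $\lambda$ of length $l(\lambda)\le m$. We write $|\lambda|$ for the coordinate sum. If $\mu\le\lambda$ in the usual order on weights, then $|\mu|\le|\lambda|$.

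For $\lambda\in X^+$ let $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$ be the irreducible, Weyl, induced and indecomposable tilting module of highest weight $\lambda$. Both $\Delta(\lambda)$ and $\nabla(\lambda)$ have the Weyl character $\chi(\lambda)$. Hence $[\nabla(\lambda):L(\mu)]=[\Delta(\lambda):L(\mu)]$, and $(T(\lambda):\nabla(\mu))=(T(\lambda):\Delta(\mu))$ is the coefficient of $\chi(\mu)$ in $\ch T(\lambda)$. For $x\in\mb Z^m$ put $[x]=\chi(x-\rho)$. This changes sign when two entries of $x$ are swapped or one is negated, so it vanishes if an entry is zero or two entries agree up to sign.

Let $\Supp(\lambda)$ be the set of dominant weights of the form $\lambda\pm\ve_i$. Brauer's formula \cite[II.5.8]{Jan} gives
\begin{equation}\label{eq.Brauer}
\chi(\lambda)\,\ch V=\sum_{\mu\in\Supp(\lambda)}\chi(\mu)\,.
\end{equation}
The module $V$ is tilting, and so is any tensor product of tilting modules \cite[II.4.21, Ch~E]{Jan}. Put
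$$q(\lambda)=\sum_{i=1}^m(\lambda+\rho)_i^2\ \in\mb Z/p\mb Z\,.$$
This function is invariant under the dot action of the affine Weyl group. By the linkage principle \cite[II.6.17]{Jan}, every module is therefore a direct sum of \emph{$q$-components}, on whose composition factors $q$ is constant. The indecomposable modules $\Delta(\lambda)$ and $T(\lambda)$ have just one $q$-component.

For a root $\alpha$ and $N\in p\mb Z$ put $s_{\alpha,N}(x)=x-(\la x,\alpha^\vee\ra-N)\alpha$. Define a $\mb Z$-linear operator $J$ on the character ring by
\begin{equation}\label{eq.J}
J\chi(\lambda)=\sum_{\alpha>0}\ \sum_{\substack{N\in p\mb Z\\ 0<N<\la\lambda+\rho,\alpha^\vee\ra}}\nu_p(N)\,[s_{\alpha,N}(\lambda+\rho)]\qquad(\lambda\in X^+)\,,
\end{equation}
where $\nu_p$ is the $p$-adic valuation. The Jantzen Sum Formula \cite[II.8.19]{Jan} states that $J\chi(\lambda)=\sum_{i>0}\ch\Delta(\lambda)^i$, where $\Delta(\lambda)=\Delta(\lambda)^0\supseteq\Delta(\lambda)^1\supseteq\cdots$ is the Jantzen filtration and $\Delta(\lambda)/\Delta(\lambda)^1\cong L(\lambda)$. In particular $J\chi(\lambda)$ only involves $\chi(\mu)$ with $\mu<\lambda$.

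Part (ii) of the next result is a known consequence of \cite{A1} and \cite{AK}.

\begin{prop}\label{prop.detect}
Let $\lambda,\mu\in X^+$ be distinct.
\begin{enumerate}[{\rm(i)}]
\item $[\Delta(\lambda):L(\mu)]\ne0$ if and only if $\ch L(\mu)$ has nonzero coefficient in $J\chi(\lambda)$.
\item $(T(\lambda):\Delta(\mu))\ne0$ if and only if $\chi(\mu)$ has nonzero coefficient in $J\,\ch T(\lambda)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) is immediate from the sum formula.

(ii). Let $R=\mb Z_p$ and $K=\mb Q_p$. We use the following standard facts, see \cite[II.8, Ch~B, Ch~E]{Jan} or \cite[2.6, 2.7, 5.1]{AK}. Let $E(\nu)$ be the irreducible $G_K$-module with highest weight vector $v_\nu$ of weight $\nu$. Among its $G_R$-lattices with $\nu$-weight space $Rv_\nu$ there is a smallest one $\Delta_R(\nu)$ and a largest one $\nabla_R(\nu)$. They reduce to $\Delta(\nu)$ and $\nabla(\nu)$, and the multiplicity of a weight $\eta$ in $J\chi(\nu)$ is the length of $\nabla_R(\nu)_\eta/\Delta_R(\nu)_\eta$. Furthermore, $T(\lambda)=Q\ot_Rk$ for a $G_R$-module $Q$ with both a Weyl filtration and a good filtration. For a fixed total order refining $\le$, we may arrange the first with the larger weights at the bottom and the second with the smaller weights at the bottom.

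Write $Q\ot_RK=\bigoplus_\nu M_\nu\ot E(\nu)$, so that $\dim M_\nu=(T(\lambda):\Delta(\nu))$. Projection to $M_\nu\ot E(\nu)$ identifies the $\nu$-parts of the two filtrations with $M'_\nu\ot\Delta_R(\nu)$ and $M''_\nu\ot\nabla_R(\nu)$, for certain lattices $M'_\nu,M''_\nu$ in $M_\nu$. The weight $\nu$ occurs in $E(\nu')$ only if $\nu'\ge\nu$. So $M'_\nu\ot v_\nu$ is the projection of $Q_\nu$ to $M_\nu\ot v_\nu$, and $M''_\nu\ot v_\nu$ is the intersection of $Q_\nu$ with $M_\nu\ot v_\nu$. Thus $M''_\nu\subseteq M'_\nu$. Let $d_\nu$ be the length of the quotient.

For each weight $\eta$, the lattices $\bigoplus_\nu M'_\nu\ot\Delta_R(\nu)_\eta$ and $\bigoplus_\nu M''_\nu\ot\nabla_R(\nu)_\eta$ are images of $Q_\eta$ under unipotent linear maps. They therefore contain $\bigoplus_\nu M''_\nu\ot\Delta_R(\nu)_\eta$ with the same colength. This says that
$$\sum_\nu d_\nu\,\chi(\nu)=\sum_\nu\dim M_\nu\cdot J\chi(\nu)=J\,\ch T(\lambda)\,.$$
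Clearly $M_\mu=0$ implies $d_\mu=0$. Suppose that $M_\mu\ne0$ and $d_\mu=0$. Choose $a\in M''_\mu=M'_\mu$ and a linear form $b:M'_\mu\to R$ with $b(a)=1$. By minimality and maximality, $v\mapsto a\ot v$ maps $\Delta_R(\mu)$ into $Q$, and $b\ot{\rm id}$, extended by zero, maps $Q$ into $\nabla_R(\mu)$. Reduction gives maps $\Delta(\mu)\to T(\lambda)\to\nabla(\mu)$ whose composite is nonzero in weight $\mu$. Since $\Ext^1_G(\Delta(\nu),\nabla(\nu'))=0$ for all $\nu,\nu'$, the first extends to $T(\mu)$ and the second lifts to $T(\mu)$. The resulting endomorphism of $T(\mu)$ is nonzero on the line $T(\mu)_\mu$, so it is not nilpotent and hence is invertible. Then $T(\mu)$ is a summand of $T(\lambda)$, contrary to $\mu\ne\lambda$.
\end{proof}

The order $\preceq$ of \cite[Sect~3]{LT} is the partial order on $X^+$ generated by the relations $\mu\prec\lambda$, where $\mu+\rho$ is a permutation of $s_{\alpha,N}(\lambda+\rho)$ for a pair $(\alpha,N)$ as in \eqref{eq.J} with $\alpha=\ve_i+\ve_j$, $i<j\le l(\lambda)$. Note that $\mu\prec\lambda$ implies $|\mu|<|\lambda|$.

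\section{Arrow diagrams}\label{s.arrow}
For the rest of the paper we fix $s\in\{1,\ldots,\min(m,p)\}$ and put
$$\Lambda(s)=\{\lambda\in X^+\,|\,l(\lambda)\le s\le p-\lambda_1\}\,,\qquad r=\rho_s\,,\qquad I=\{r,\ldots,r+p-1\}\,.$$
A dominant weight has all hook lengths less than $p$ precisely when it lies in $\Lambda(s)$ for some such $s$. For $\lambda\in\Lambda(s)$ the first $s$ entries of $\lambda+\rho$ form a subset $A(\lambda)$ of $I$, and the other entries are $r-1,\ldots,1$. This identifies $\Lambda(s)$ with the set of $s$-element subsets of $I$.

For $x\in I$ let $\bar x$ be the element of $I$ congruent to $-x$ mod $p$. The sets $\{x,\bar x\}$ are the \emph{nodes}. The sum $x+\bar x$ is a positive multiple of $p$ which takes at most two values, and if there are two then they differ by $p$. The $x$ for which it has a given value $N$ form the \emph{side of level $N$}. This is the interval $I\cap(N-I)$, which is symmetric about its \emph{centre} $N/2$. If $N$ is even, then $\{N/2\}$ is a node, called the \emph{central node}. All other nodes have two elements.

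An element $x\in A(\lambda)$ is a \emph{single arrow} if it is the only element of $A(\lambda)$ in its node. It has \emph{sign} $+$ if $x>\bar x$ and sign $-$ if $x<\bar x$. An arrow at the central node is given either sign. With such a choice made, we speak of the \emph{arrow diagram} of $\lambda$. On each side we number the single arrows $1,2,\ldots$ by increasing distance from the centre, so that their signs form a word.

These are the diagrams of \cite[Sect~5]{LT}. There the side of even level is drawn to the left of the wall, it is read from left to right, and $+$ is $\land$. The side of odd level is drawn to the right of the wall, it is read from right to left, and $+$ is $\vee$. Reading both sides from their centres, as in \cite[Sect~1.2]{T}, lets us treat them together.

To \emph{reverse} a single arrow $x$ is to replace it by $\bar x$ and change its sign. Let $\mc C(\lambda)\subseteq\Lambda(s)$ be the set of weights obtained from $\lambda$ by reversing an even number of single arrows on each side. These sets partition $\Lambda(s)$, and $q$ is constant on each of them. Every $\mu\in\mc C(\lambda)$ arises from exactly one such reversal, and we always give $\mu$ the resulting arrow diagram. This is the parity convention of \cite[Sect~6, 7]{LT} for the arrow at the central node.

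The \emph{cap-curl diagram} $c_\lambda$ is built on each side as follows. As long as there is a $-$ followed by a $+$, with only joined arrows in between, join the two by a \emph{cap}. The arrows that remain read $+\cdots+-\cdots-$. Join the first two remaining $+$'s by a \emph{curl}, then the next two, and so on. Caps and curls are called \emph{arcs}, and the arrows that are still not joined are called \emph{rays}. Two properties are clear from the construction.
\begin{enumerate}[({A}1)]
\item If $a<b$ are the ends of an arc, then $b$ has sign $+$, and the single arrows between $a$ and $b$ are joined among themselves by caps. In particular $b-a$ is odd.
\item A ray is followed only by caps and by rays of sign $-$.
\end{enumerate}
The \emph{codiagram} $co_\lambda$ is defined in the same way with $+$ and $-$ interchanged.

For $\mu\in\mc C(\lambda)$, let $c_{\lambda\mu}$ consist of the arcs of $c_\lambda$ placed on the arrow diagram of $\mu$, and let $co_{\mu\lambda}$ consist of the arcs of $co_\mu$ placed on the arrow diagram of $\lambda$. Such a diagram is \emph{oriented} if the ends of each cap have opposite signs and the ends of each curl have equal signs. If $S$ is a set of arcs of $c_\lambda$ or of $co_\lambda$, then $\lambda^S\in\mc C(\lambda)$ is obtained from $\lambda$ by reversing both ends of each arc in $S$. We let $w(S)$ be the sum over the arcs in $S$ of $\nu_p(N)$, where $N$ is the level of the side containing the arc. So $w(S)>0$ unless $S=\emptyset$.

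\begin{exa}\label{exa}
We take the example $p=11$, $m=7$, $s=5$, $\lambda=(6^332)$ from \cite[Sect~6]{LT}. Here $I=\{3,\ldots,13\}$ and $A(\lambda)=\{5,7,11,12,13\}$. The side of level $11$ is $\{3,\ldots,8\}$. Its single arrows $5,7$ give the word $-+$ and are joined by a cap. The side of level $22$ is $\{9,\ldots,13\}$. If we give the central arrow the sign $-$, then $11,12,13$ give the word $-++$, with a cap on the first two letters and a ray on the third. The weights $\lambda^S$ are $(6^332)$, $(6^321)$, $(65^232)$ and $(65^221)$.
\end{exa}

\section{The reduced Jantzen Sum Formula}\label{s.JSF}
A \emph{move} reverses the $a$-th and the $b$-th single arrow on one side, where $a<b$ and the $b$-th arrow has sign $+$. We write $\lambda^{ab}$ for the resulting weight. The next lemma is a signed version of the reduction in \cite[Sect~3 and Lem~5.1(i)]{LT}.

\begin{lem}\label{lem.JSF}
Let $\lambda\in\Lambda(s)$. Then
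\begin{equation}\label{eq.reduced}
J\chi(\lambda)=\sum(-1)^{b-a-1}\,\nu_p(N)\,\chi(\lambda^{ab})\,,
\end{equation}
where the sum is over all moves and $N$ is the level of the side on which the move is made. Moreover, $\mu\preceq\lambda$ if and only if $\mu$ is obtained from $\lambda$ by a sequence of moves. In particular $\mu\preceq\lambda$ implies $\mu\in\mc C(\lambda)$.
\end{lem}

\begin{proof}
Put $x=\lambda+\rho$ and fix a positive multiple $N$ of $p$. The terms of \eqref{eq.J} for this $N$ come from the following substitutions in $x$, where $i<j$.
\begin{enumerate}[(a)]
\item $(x_i,x_j)\mapsto(x_j+N,\,x_i-N)$, when $x_i-x_j>N$.
\item $x_i\mapsto2N-x_i$, when $x_i>N$.
\item $(x_i,x_j)\mapsto(N-x_j,\,N-x_i)$, when $x_i+x_j>N$.
\end{enumerate}
Suppose $x_i>N$. Then $0<x_i-N<r$, so $x_i-N=x_h$ for some $h>i$. In (a) we have $h\ne j$, so an entry is repeated and the term vanishes. In (c) the new $j$-th entry is $-x_h$, so the term vanishes unless $j=h$. For $j=h$ it differs from (b) only in the sign of the $h$-th entry, and these two terms cancel. If $x_i=N$, then (c) produces a zero entry.

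We are left with the terms (c) with $x_i<N$. Here all entries are positive, and both $x_j$ and $N-x_j$ lie strictly between $N-x_i$ and $x_i$. The term is nonzero if and only if $N-x_i$ is not an entry of $x$, and $N-x_j$ is either equal to $x_j$ or not an entry of $x$. In that case $N-x_i\ge r$, so all four numbers lie in $I$, on the side of level $N$. The condition then says that $x_i$ is a single arrow of sign $+$ and that $x_j$ is a single arrow nearer to the centre. Conversely, every such pair of arrows gives a nonzero term. So the surviving terms correspond to the moves.

Let $x_j$ and $x_i$ be the $a$-th and the $b$-th single arrow. After one transposition, (c) replaces $x_j$ by $\bar x_j$ and $x_i$ by $\bar x_i$. To restore the decreasing order, each of these has to pass the entries in the nodes nearer to the centre. Modulo $2$ there are $a-1$ and $b-1$ such entries. So the sign is $-(-1)^{a+b}$, which proves \eqref{eq.reduced}.

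The surviving terms are exactly the substitutions (c) which give distinct positive entries. They satisfy $j\le l(\lambda)$, since the positive integer $N-x_i<x_j$ is missing from $x$. So the moves are the relations that generate $\preceq$.
\end{proof}

\begin{lem}\label{lem.linkage}
If $\lambda\in\Lambda(s)$, and $[\Delta(\lambda):L(\mu)]$ or $(T(\lambda):\Delta(\mu))$ is nonzero, then $\mu\preceq\lambda$.
\end{lem}

\begin{proof}
Assume $\mu\ne\lambda$ and apply Proposition~\ref{prop.detect}. In the first case $L(\mu)$ occurs in some $\Delta(\lambda^{ab})$, and we use induction on $|\lambda|$. In the second case $\chi(\mu)$ occurs in $J\chi(\nu)$ for some $\nu>\mu$ with $(T(\lambda):\Delta(\nu))\ne0$. By descending induction on $\mu$ we have $\nu\preceq\lambda$, and then $\mu\prec\nu$ by Lemma~\ref{lem.JSF}.
\end{proof}

\begin{lem}\label{lem.oriented}
Let $\lambda\in\Lambda(s)$ and $\mu\in\mc C(\lambda)$.
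\begin{enumerate}[{\rm(i)}]
\item $\mu=\lambda^S$ for a set $S$ of arcs of $c_\lambda$ if and only if $\mu\preceq\lambda$ and $c_{\lambda\mu}$ is oriented.
\item $\lambda=\mu^S$ for a set $S$ of arcs of $co_\mu$ if and only if $\mu\preceq\lambda$ and $co_{\mu\lambda}$ is oriented.
\end{enumerate}
\end{lem}

\begin{proof}
(i). By (A1), reversing an arc is a move, which gives one implication. For the other we must show that the rays of $c_\lambda$ have the same signs in $\mu$ as in $\lambda$. Work on one side. A move never increases the number of $+$'s from a given position onwards (these counts are also used in \cite[Sect~8]{CdV}). From the first ray of sign $-$ onwards, $c_\lambda$ has only caps and rays of sign $-$. Each cap carries one $+$ in both $\lambda$ and $\mu$, so these rays have sign $-$ in $\mu$ too. At most one ray remains. It is not reversed either, because the total number of reversed arrows is even and each arc has zero or two reversed ends.

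(ii). Interchanging $+$ and $-$ turns moves into inverse moves and codiagrams into diagrams, so this follows from (i).
\end{proof}

By Lemma~\ref{lem.JSF}, $J$ preserves the span of the $\chi(\nu)$, $\nu\in\mc C(\lambda)$. Let $J^*$ be the transpose of its restriction to this span, with respect to this basis.

\begin{prop}\label{prop.identity}
Let $\lambda\in\Lambda(s)$. If $S$ runs over all sets of arcs of $c_\lambda$, then
$$J\sum_S\chi(\lambda^S)=\sum_Sw(S)\,\chi(\lambda^S)\,.$$
The same formula holds for $J^*$ if $S$ runs over all sets of arcs of $co_\lambda$.
\end{prop}

\begin{proof}
We work in the free abelian group on all diagrams obtained from that of $\lambda$ by reversing single arrows, and we identify $\chi(\nu)$, $\nu\in\mc C(\lambda)$, with the diagram of $\nu$. Fix a side, of level $N$. Let $\sigma_a$ reverse its $a$-th single arrow. Let $\tau_a$ reverse that arrow if it has sign $+$, and give $0$ if it has sign $-$. Operators with different indices commute. By \eqref{eq.reduced}, $J$ is the restriction of the sum over the sides of $\nu_p(N)J_N$, where
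$$J_N=-\sum_{a<b}(-1)^{a+b}\sigma_a\tau_b\,.$$
Put $t=\sum_S\chi(\lambda^S)$. On a cap, $t$ has the factor $(-+)+(+-)$, and on a curl it has the factor $(++)+(--)$. Hence
\begin{equation}\label{eq.kill}
\begin{aligned}
(\sigma_a-\sigma_{a'})\,t&=0&&\text{for each arc }\{a,a'\}\,,\\
(\tau_b-\tau_{b'})\,t&=0&&\text{for each cap }\{b,b'\}\,,\\
\tau_b\,t&=0&&\text{for each ray $b$ of sign }-\,.
\end{aligned}
\end{equation}
Group the terms of $J_N$ according to the arcs or rays that contain $a$ and $b$. Consider the terms for two distinct arcs or rays $P$ and $P'$. The ends of an arc have opposite parity, and by (A1) there are two cases.

If $P$ lies entirely before $P'$, then the terms add up to
$$-\Big(\sum_{a\in P}(-1)^a\sigma_a\Big)\Big(\sum_{b\in P'}(-1)^b\tau_b\Big)\,.$$
When $P$ is an arc, the first factor kills $t$ by \eqref{eq.kill}. When $P$ is a ray, the second factor kills $t$ by (A2) and \eqref{eq.kill}.

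If $P'=\{b,b'\}$ is a cap inside the arc $P=\{a,a'\}$, $a<a'$, then the terms add up to $\pm\sigma_a(\tau_b-\tau_{b'})\pm\tau_{a'}(\sigma_b-\sigma_{b'})$. This also kills $t$.

What is left is one term $\sigma_a\tau_b$ for each arc $\{a,b\}$, $a<b$. It sends $t$ to the sum of the $\chi(\lambda^S)$ for which $S$ contains this arc. This proves the formula for $J$.

On transposing, $\sigma_a$ is unchanged and $\tau_b$ becomes the same operator with $+$ and $-$ interchanged. This gives the formula for $J^*$.
\end{proof}

\section{Tensoring with the natural module}\label{s.tensor}
A weight $\mu'\in\Supp(\mu)$ is obtained by a \emph{step} $y\to y+e$, $e=\pm1$, which changes one entry $y$ of $\mu+\rho$. We have
\begin{equation}\label{eq.q}
q(\mu')-q(\mu)=2ey+1\,.
\end{equation}
If $\mu\in\Lambda(s)$, then every step starts in $I$, except possibly $r-1\to r$. This exceptional step is congruent mod $p$ to $r+p-1\to r+p$, which leaves $I$. We conclude:
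\begin{equation}\label{eq.step}
\parbox{0.82\textwidth}{If $y,y+e\in I$, and $y'\to y'+e$ is a step of a weight in $\Lambda(s)$ with $y'\equiv y$ mod $p$, then $y'=y$.}
\end{equation}

\begin{lem}\label{lem.box}
Let $\lambda,\lambda'\in\Lambda(s)$ and suppose that $\lambda$ is obtained by adding a box to $\lambda'$. Then $T(\lambda)$ is a direct summand of $T(\lambda')\ot V$, and $L(\lambda)$ is a composition factor of $L(\lambda')\ot V$.
\end{lem}

\begin{proof}
Let $M$ be $T(\lambda')$ or $L(\lambda')$. By Lemma~\ref{lem.linkage}, $\ch M-\chi(\lambda')$ is a combination of $\chi(\nu)$ with $|\nu|<|\lambda'|$. By \eqref{eq.q} and \eqref{eq.step}, $\lambda$ is the only weight obtained by adding a box to $\lambda'$ at which $q$ has the value $q(\lambda)$. So by \eqref{eq.Brauer} the $q$-component of $M\ot V$ for this value has character $\chi(\lambda)$ plus a combination of $\chi(\nu)$ with $|\nu|<|\lambda|$. Thus $\lambda$ is a maximal weight of this component, and both assertions follow.
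\end{proof}

\begin{lem}\label{lem.choice}
Let $e=\pm1$, and suppose that $\lambda\in\Lambda(s)$ has a single arrow of sign $e$ which is not at the central node. Then there is a $\lambda'\in\Supp(\lambda)\cap\Lambda(s)$ with $|\lambda'|=|\lambda|-e$ and the following property. For each $\mu\in\mc C(\lambda)$ there is at most one $\mu'\in\Supp(\mu)$ with $q(\mu')=q(\lambda')$, and any such $\mu'$ lies in $\Lambda(s)$.
\end{lem}

\begin{proof}
Choose such an arrow $x$ as near as possible to the centre of its side. Then $\bar x\notin A(\lambda)$. The numbers $x-e$ and $\bar x+e$ lie on the same side as $x$, and $\overline{x-e}=\bar x+e$.

If $x-e\notin A(\lambda)$, define $\lambda'$ by the step $x\to x-e$. If $x-e\in A(\lambda)$, then by the choice of $x$ either $x-e$ is the centre or it is not single. Either way $\bar x+e\in A(\lambda)$, and we define $\lambda'$ by the step $\bar x+e\to\bar x$.

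Let $\mu\in\mc C(\lambda)$, so that $q(\mu)=q(\lambda)$. By \eqref{eq.q} and \eqref{eq.step}, a step from $\mu$ to a weight $\mu'$ with $q(\mu')=q(\lambda')$ must be
\begin{align*}
x\to x-e\quad&\text{or}\quad\bar x\to\bar x+e&&\text{in the first case,}\\
x-e\to x\quad&\text{or}\quad\bar x+e\to\bar x&&\text{in the second case.}
\end{align*}
All these steps stay inside $I$. Exactly one of $x,\bar x$ lies in $A(\mu)$, so in each case at most one of the two steps can be made.
\end{proof}

\begin{prop}\label{prop.one}
If $\lambda\in\Lambda(s)$ and $\mu\in X^+$, then $(T(\lambda):\Delta(\mu))\le1$ and $[\Delta(\lambda):L(\mu)]\le1$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem.linkage} we may assume $\mu\prec\lambda$. A nonempty sequence of moves then leads from $\lambda$ to $\mu$. Hence $\mc C(\mu)=\mc C(\lambda)$, and away from the central node $\lambda$ has a single arrow of sign $+$ and $\mu$ has one of sign $-$.

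For the first inequality we use induction on $|\lambda|$. Let $\lambda'$ be given by Lemma~\ref{lem.choice} for $\lambda$ and $e=1$. By Lemma~\ref{lem.box} and \eqref{eq.Brauer},
$$(T(\lambda):\Delta(\mu))\le(T(\lambda')\ot V:\Delta(\mu))=\sum_{\mu'\in\Supp(\mu)}(T(\lambda'):\Delta(\mu'))\,.$$
A nonzero term has $q(\mu')=q(\lambda')$. So there is at most one, and it is at most $1$ by induction.

For the second we use descending induction on $|\mu|$ in the finite set $\Lambda(s)$. Let $\mu'$ be given by Lemma~\ref{lem.choice} for $\mu$ and $e=-1$. By Lemma~\ref{lem.box} and \eqref{eq.Brauer},
$$[\Delta(\lambda):L(\mu)]\le[\Delta(\lambda)\ot V:L(\mu')]=\sum_{\lambda'\in\Supp(\lambda)}[\Delta(\lambda'):L(\mu')]\,.$$
Again at most one term is nonzero. It has $\lambda'\in\Lambda(s)$, so it is at most $1$ by induction.
\end{proof}

\section{Weyl filtration multiplicities in tilting modules}\label{s.tilt}
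\begin{thm}[{\cite[Thm~6.1]{LT}}]\label{thm.tilt}
For $\lambda\in\Lambda(s)$ and $\mu\in X^+$, the multiplicity $(T(\lambda):\Delta(\mu))=(T(\lambda):\nabla(\mu))$ is $1$ if $\mu\preceq\lambda$ and $c_{\lambda\mu}$ is oriented, and it is $0$ in all other cases.
\end{thm}

\begin{proof}
By Lemma~\ref{lem.oriented}(i) we must show that $\ch T(\lambda)$ equals $t=\sum_S\chi(\lambda^S)$, where $S$ runs over the sets of arcs of $c_\lambda$. By Lemma~\ref{lem.linkage}, both only involve $\chi(\mu)$ with $\mu\preceq\lambda$. We compare coefficients by descending induction on $|\mu|$. For $\mu=\lambda$ both are $1$.

Let $\mu\prec\lambda$. Moves lower the size of a weight, so by Lemma~\ref{lem.JSF} and the induction hypothesis $\chi(\mu)$ has the same coefficient in $J\,\ch T(\lambda)$ as in $Jt$. By Proposition~\ref{prop.identity} this coefficient is nonzero exactly when $\mu=\lambda^S$ for some $S$. By Proposition~\ref{prop.detect}(ii) the same is true of $(T(\lambda):\Delta(\mu))$, and by Proposition~\ref{prop.one} this multiplicity is then $1$.
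\end{proof}

\begin{rem}
The decomposition numbers of the Brauer algebra in \cite[Sect~6]{LT} are deduced from this theorem with the symplectic Schur functor of \cite{DT}. That deduction needs no change.
\end{rem}

\section{Decomposition numbers}\label{s.dec}
\begin{thm}[{\cite[Thm~7.1]{LT}}]\label{thm.dec}
For $\lambda\in\Lambda(s)$ and $\mu\in X^+$, the multiplicity $[\Delta(\lambda):L(\mu)]=[\nabla(\lambda):L(\mu)]$ is $1$ if $\mu\preceq\lambda$ and $co_{\mu\lambda}$ is oriented, and it is $0$ in all other cases.
\end{thm}

\begin{proof}
By Lemma~\ref{lem.linkage} we may assume $\mu\in\Lambda(s)$ and $\lambda\in\mc C(\mu)$. Fix $\mu$ and put $t=\sum_S\chi(\mu^S)$, where $S$ runs over the sets of arcs of $co_\mu$. Let $(-,-)$ be the bilinear form for which the Weyl characters are orthonormal. By Lemma~\ref{lem.oriented}(ii) we must show that $[\Delta(\lambda):L(\mu)]=(\chi(\lambda),t)$ for all $\lambda\in\mc C(\mu)$. We use induction on $|\lambda|$. For $\lambda=\mu$ both sides are $1$.

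Let $\lambda\ne\mu$. The induction hypothesis applies to all terms of \eqref{eq.reduced}. So, by Proposition~\ref{prop.identity}, the coefficient of $\ch L(\mu)$ in $J\chi(\lambda)$ is
\begin{equation}\label{eq.layer}
(J\chi(\lambda),t)=(\chi(\lambda),J^*t)=
\begin{cases}
w(S)&\text{if }\lambda=\mu^S,\\
0&\text{if $\lambda$ is not of this form.}
\end{cases}
\end{equation}
In the first case $S\ne\emptyset$, so $w(S)>0$. Now apply Propositions~\ref{prop.detect}(i) and \ref{prop.one}.
\end{proof}

\begin{cornn}
Let $\mu\in\Lambda(s)$, let $S$ be a set of arcs of $co_\mu$, and put $\lambda=\mu^S$. Then the composition factor $L(\mu)$ of $\Delta(\lambda)$ lies in the Jantzen layer $\Delta(\lambda)^{w(S)}/\Delta(\lambda)^{w(S)+1}$.
\end{cornn}

\begin{proof}
The factor $L(\mu)$ occurs once. If it lies in the $i$-th layer, then its coefficient in $\sum_{j>0}\ch\Delta(\lambda)^j=J\chi(\lambda)$ is $i$. So $i=0$ if $S=\emptyset$, and otherwise $i=w(S)$ by \eqref{eq.layer}.
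\end{proof}

\begin{thebibliography}{99}
\bibitem{A1} H.~H.~Andersen, \emph{Filtrations and tilting modules}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 30} (1997), 353--366.
\bibitem{A2} H.~H.~Andersen, \emph{A sum formula for tilting filtrations}, J. Pure Appl. Algebra {\bf 152} (2000), 17--40.
\bibitem{AK} H.~H.~Andersen and U.~Kulkarni, \emph{Sum formulas for reductive algebraic groups}, Adv. Math. {\bf 217} (2008), 419--447.
\bibitem{CdV} A.~Cox and M.~De Visscher, \emph{Diagrammatic Kazhdan-Lusztig theory for the (walled) Brauer algebra}, J. Algebra {\bf 340} (2011), 151--181.
\bibitem{DT} S.~Donkin and R.~Tange, \emph{The Brauer algebra and the symplectic Schur algebra}, Math. Z. {\bf 265} (2010), 187--219.
\bibitem{F} M.~Fayers, \emph{Decomposition numbers for weight three blocks of symmetric groups and Iwahori-Hecke algebras}, Trans. Amer. Math. Soc. {\bf 360} (2008), 1341--1376.
\bibitem{G} J.~Gruber, \emph{Coxeter combinatorics for sum formulas in the representation theory of algebraic groups}, arXiv:2107.03310.
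\bibitem{HT} D.~J.~Hemmer and P.~Turek, \emph{New columns in decomposition matrices of symmetric groups for every block}, arXiv:2606.28731.
\bibitem{JM} G.~James and A.~Mathas, \emph{Symmetric group blocks of small defect}, arXiv:math/0311408.
\bibitem{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., Providence, RI, 2003.
\bibitem{LS} T.~Lejczyk and C.~Stroppel, \emph{A graphical description of $(D_n,A_{n-1})$ Kazhdan-Lusztig polynomials}, arXiv:1205.2935.
\bibitem{LT} H.~Li and R.~Tange, \emph{A combinatorial translation principle and diagram combinatorics for the symplectic group}, Transform. Groups {\bf 29} (2024), 231--252; arXiv:2011.03606.
\bibitem{RH} S.~Ryom-Hansen, \emph{The Schaper formula and the Lascoux, Leclerc and Thibon algorithm}, arXiv:math/0301283.
\bibitem{Sh} A.~Shalile, \emph{Decomposition numbers of Brauer algebras in non-dividing characteristic}, J. Algebra {\bf 423} (2015), 963--1009.
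\bibitem{T} R.~Tange, \emph{Injective and tilting resolutions and a Kazhdan-Lusztig theory for the general linear and symplectic group}, arXiv:2109.10709.
\end{thebibliography}

\end{document}
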